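\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, combelow}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\flag}{\mathsf{Flag}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fA}{\mathsf{CH}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tv}{\widetilde{v}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Quot schemes on a curve and symmetric polynomials]
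{The cohomology of Quot schemes on a curve via symmetric polynomials and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marian and Negu\cb{t} constructed a Nakajima-type basis of the cohomology of the Quot schemes of points on a curve, and an action of a shifted Yangian on this cohomology. We give short proofs of both theorems. The basis is Poincar\'e dual to a monomial basis of symmetric polynomials, so it can be obtained without computing any commutator. The Yangian relations follow from two residue formulas. Our argument also proves the basis theorem for rational Chow groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quot schemes of points on a curve}

Let $C$ be a connected smooth projective curve over $\BC$, with canonical class $K$, and let $V$ be a vector bundle of rank $r \geq 1$ on $C$. The subsheaves $E \subset V$ of colength $d$ form a projective scheme $\quot_d$. It is smooth of dimension $rd$, because $\mathrm{Ext}^1(E,V/E) = 0$ and $\dim \mathrm{Hom}(E,V/E) = rd$. The universal subsheaf $\CE$ is a rank $r$ vector bundle on $\quot_d \times C$.

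The pairs $E' \subset E$ with $E \in \quot_d$ and $E/E' \cong \BC_x$ for some $x \in C$ form the nested Quot scheme $\quot_{d,d+1}$. Let $p_-$, $p_+$, $p_C$ send such a pair to $E$, $E'$, $x$ respectively. Then
$$
p_- \times p_C : \quot_{d,d+1} \to \quot_d \times C
$$
is the bundle $\BP(\CE)$ of rank one quotients of $\CE$. We denote its tautological quotient by $\CL$, its rank $r-1$ tautological subbundle by $\CG$, and set $\lambda = c_1(\CL)$. Write $\fH_X = H^*(X,\mathbb{Q})$ and $\quot = \bigsqcup_d \quot_d$. In \cite{MN}, Marian and Negu\cb{t} study the operators $\fH_{\quot} \to \fH_{\quot \times C}$ given for $k \geq 0$ by
\begin{align*}
e_k &= (p_+ \times p_C)_* (\lambda^k \cdot p_-^*), &
a_k &= (p_+ \times p_C)_* (c_k(\CG) \cdot p_-^*), \\
f_k &= (p_- \times p_C)_* (\lambda^k \cdot p_+^*), &
m_k &= \text{multiplication by } c_k(\CE).
\end{align*}
The purpose of this note is to give simpler proofs of their two theorems, which we now state.

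\subsection{The basis}

The composition $a_{k_1} \dots a_{k_d}$ sends the unit $|0\rangle \in \fH_{\quot_0}$ to a class on $\quot_d \times C^d$, where the $i$-th copy of $C$ comes from $a_{k_i}$. Multiplying by $\gamma \in \fH_{C^d}$ and integrating over $C^d$ gives a class $a_{k_1} \dots a_{k_d}(\gamma)|0\rangle \in \fH_{\quot_d}$.

\begin{theorem}[{\cite[Theorem 1]{MN}}]
\label{thm:basis}
For every $d \geq 0$, the maps $\gamma \mapsto a_{k_1} \dots a_{k_d}(\gamma)|0\rangle$ induce an isomorphism
$$
\bigoplus_{r > k_1 \geq \dots \geq k_d \geq 0} (\fH_{C^d})_{\Sigma_\bk} \xrightarrow{\ \sim\ } \fH_{\quot_d}.
$$
Here $\Sigma_\bk \subset \fS_d$ is the stabilizer of $\bk = (k_1,\dots,k_d)$, and the subscript denotes coinvariants.
\end{theorem}

The next statement is an ingredient of the original proof. For us it is a consequence.

\begin{corollary}[{\cite[Proposition 1]{MN}}]
\label{cor:commute}
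We have $a_k a_l = a_l a_k$, where each of the two operators keeps its own factor of $C \times C$.
\end{corollary}

\subsection{Symmetric polynomials}
\label{sub:sym intro}

Consider the scheme of complete flags
$$
\flag_d = \Big\{ E_0 \subset E_1 \subset \dots \subset E_d = V \ \Big| \ E_i/E_{i-1} \cong \BC_{x_i} \Big\},
$$
with the maps $\pi : \flag_d \to \quot_d$ and $\rho : \flag_d \to C^d$ recording $E_0$ and $(x_1,\dots,x_d)$. The step $E_{i-1} \subset E_i$ provides a class $\lambda_i$ and a bundle $\CG_i$ on $\flag_d$. Let
$$
R = \fH_{C^d}[z_1,\dots,z_d], \qquad \ev : R \to \fH_{\flag_d}, \quad z_i \mapsto \lambda_i,
$$
and let $M \subset R$ consist of the polynomials of degree less than $r$ in each variable. The group $\fS_d$ acts on $R$ and $M$, permuting the factors of $C^d$ and the variables simultaneously.

\begin{proposition}
\label{prop:image}
The pullback $\pi^*$ is an isomorphism from $\fH_{\quot_d}$ onto $\ev(M^{\fS_d})$.
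\end{proposition}

The reason is that $\pi^* c_{l+1}(\CE)$ is essentially the $l$-th power sum of the $\lambda_i$, up to terms of lower degree. Hence the image of $\pi^*$ consists of the symmetric polynomials, and the vanishing of $c_{l+1}(\CE)$ for $l \geq r$ removes all exponents $\geq r$. Theorem \ref{thm:basis} is the transpose of Proposition \ref{prop:image}, because on a projective bundle the classes $(-1)^k c_k(\CG)$ are dual to the classes $\lambda^{r-1-k}$.

\subsection{The Yangian relations}

For a bundle $W$ of rank $n$, put $c(W,z) = \sum_i (-1)^i c_i(W) z^{n-i}$. Define classes $h_k$ on $\quot \times C$, equal to zero for $k<0$, by
$$
h(z) = \sum_{k} h_k z^{-k-r} = \frac{c(V,z+K)}{c(\CE,z)\, c(\CE,z+K)}.
$$
Let $\delta \in \fH_{C \times C}$ be the class of the diagonal.

\begin{theorem}[{\cite[Theorem 2]{MN}}]
\label{thm:yangian}
For all $k,l \geq 0$, we have the following equalities of operators $\fH_{\quot} \to \fH_{\quot \times C \times C}$:
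\begin{align}
[m_k,m_l] &= 0, \label{eqn:mm} \\
[e_{k+1},e_l] - [e_k,e_{l+1}] &= -\delta\, (e_k e_l + e_l e_k), \label{eqn:ee} \\
[f_{k+1},f_l] - [f_k,f_{l+1}] &= \delta\, (f_k f_l + f_l f_k), \label{eqn:ff} \\
[m_l,e_k] &= \delta \sum_{i=0}^{l-1} (-1)^{i+1} e_{k+i}\, m_{l-i-1}, \label{eqn:me} \\
[f_k,m_l] &= \delta \sum_{i=0}^{l-1} (-1)^{i+1} m_{l-i-1}\, f_{k+i}, \label{eqn:fm} \\
[e_k,f_l] &= -\delta\, h_{k+l-r+1}. \label{eqn:ef}
\end{align}
An operator $e$, $f$ or $m$ uses the first factor of $C \times C$ if its index involves $k$, and the second if its index involves $l$.
\end{theorem}

These are the relations of the shifted Yangian of $\mathfrak{sl}_2$. They appear in \cite{MN} both in this form and in an equivalent generating series form.

\subsection{Context and earlier proofs}

The theorems above are counterparts for curves of results of Grojnowski and Nakajima \cite{Gr,Na}. In \cite{MN}, Theorem \ref{thm:yangian} and Corollary \ref{cor:commute} are proved by intersection theory on the nested schemes $\quot_{d,d+1,d+2}$ and $\quot_{d,d+2}$, together with an excision argument. Theorem \ref{thm:basis} is then deduced from them using a resolution of the diagonal, a Lehn-type multiplication formula, the commutators $[f_j,a_i]$ and a reordering procedure. Kaushik \cite{Ka} extends both theorems to hyperquot schemes using skew-nested Quot schemes, and commutativity is again a major step toward the basis. Jindal and Lim \cite{JL} identify the cohomological Hall algebra of torsion sheaves on $C$ with a shuffle algebra. They obtain a different basis of $\fH_{\quot}$, and an action of a doubled algebra which essentially recovers Theorem \ref{thm:yangian}.

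None of these tools is needed here. We use the standard properties of Chern classes and projective bundles, and Poincar\'e duality. Our proof of Theorem \ref{thm:basis} does not depend on Theorem \ref{thm:yangian}, nor on the known Betti numbers of $\quot_d$.

Several of the ideas come from earlier work. Mochizuki \cite[Theorem 4.2]{Mo} used pullback to complete flags to identify the cohomology of a limit of Quot schemes with $R^{\fS_d}$. Proposition \ref{prop:image} is close in substance to the results of \cite{JL}, where $\fH_{\quot_d}$ is presented as a quotient of $R^{\fS_d}$, the filtration by degree in the $z_i$ is used, and the basis consists of shuffle monomials with exponents less than $r$. Building on \cite{JL}, Lim and Oprea \cite{LO} relate this filtration to the Chern classes of $\CE$. What we add is a direct proof of Proposition \ref{prop:image}, and the observation that Theorem \ref{thm:basis} is its transpose.

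Lemmas \ref{lem:push} and \ref{lem:span} below are known and are also used in \cite{MN}. We prove both, the second by induction instead of the usual diagonal argument of \cite{ES}. The method of computing Hecke operators on universal classes by residues is due to Negu\cb{t} (see e.g.\ \cite{Ne}), and was developed for surfaces in \cite{MMSV}. Commutators are also computed on tautological classes in \cite{JL}. Section \ref{sec:yangian} is a short instance of this method.

Finally, the analogue of Theorem \ref{thm:basis} for Chow groups is expected but left open in \cite[Section 7]{MN}. We prove it in the Appendix.

\section{The geometry of the nested Quot scheme}
\label{sec:geometry}

\subsection{Conventions}

We omit pullback maps where possible. Copies of $C$ are labeled by letters such as $x,y,s$, and $\CE_x$, $V_x$, $K_x$, $\delta_{xy}$ are pulled back from the indicated copies. On $\quot_{d,d+1}$, the letter $x$ refers to $p_C$. The symbol $\int_{C^n}$ means pushforward along $C^n$. Our operators are given by algebraic correspondences, so they act on $\fH_{\quot \times S}$ for any smooth projective $S$. They commute with multiplication by classes from $S$ and with integration over $S$.

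A fraction $\frac{1}{t-z}$ always stands for the series $\sum_{i \geq 0} z^i t^{-i-1}$. In particular,
\begin{equation}
\label{eqn:delta}
\frac{1}{w-z} + \frac{1}{z-w} = \sum_{i \in \BZ} z^i w^{-i-1}.
\end{equation}
We write $\Res_z$ for the coefficient of $z^{-1}$. Chern classes of positive degree are nilpotent, so $1/c(W,z)$ is a Laurent polynomial in $z$.

We will use the projective bundle theorem \cite[Chapter 3]{Fu} in the following form. If $W$ is a rank $r$ bundle on $X$, and $\xi = c_1(\CO(1))$ on $q : \BP(W) \to X$, then $1,\xi,\dots,\xi^{r-1}$ is a basis of $\fH_{\BP(W)}$ over $\fH_X$, and
\begin{equation}
\label{eqn:segre}
q_*\, g(\xi) = \Res_z \frac{g(z)}{c(W,z)} \qquad \text{for all } g \in \fH_X[z].
\end{equation}

\subsection{Pullback and pushforward formulas}

On $\quot \times C$, we factor $h(z) = u(z)v(z)$ with
$$
u(z) = \frac{c(V,z+K)}{c(\CE,z+K)}, \qquad v(z) = \frac{1}{c(\CE,z)}.
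$$
When working on $\quot_{d,d+1}$, we put a prime on objects coming from $\quot_{d+1}$, and none on those coming from $\quot_d$. Let $\Delta \subset \quot_{d,d+1} \times C$ be the graph of $p_C$. There is an exact sequence
\begin{equation}
\label{eqn:ses}
0 \to \CE' \to \CE \to \CL \otimes \CO_\Delta \to 0.
\end{equation}
Its last term is resolved by $\CL(-\Delta) \to \CL$, so
\begin{equation}
\label{eqn:chern}
c(\CE'_y,t) = c(\CE_y,t) \left( 1 + \frac{\delta_{xy}}{t-\lambda} \right).
\end{equation}
Together with the self-intersection formula $\delta_{xy}(\delta_{xy} + K_y) = 0$, this gives
\begin{equation}
\label{eqn:uv}
u'_y(w) = u_y(w) \left( 1 - \frac{\delta_{xy}}{w-\lambda} \right), \qquad
v_y(w) = v'_y(w) \left( 1 + \frac{\delta_{xy}}{w-\lambda} \right).
\end{equation}

\begin{lemma}
\label{lem:push}
For any polynomial $g$ with coefficients pulled back from the target of the relevant map,
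$$
(p_- \times p_C)_*\, g(\lambda) = \Res_z g(z)\, v_x(z), \qquad
(p_+ \times p_C)_*\, g(\lambda) = -\Res_z g(z)\, u'_x(z).
$$
\end{lemma}

\begin{proof}
The first formula is \eqref{eqn:segre}. For the second, we dualize \eqref{eqn:ses}:
$$
0 \to \CE^\vee \to (\CE')^\vee \to \CL^{-1} \otimes \CO_\Delta(\Delta) \to 0.
$$
Dualization is reversible and works over any base. Thus, given families $E'$ and $x$, choosing a bundle $E \supset E'$ such that $E/E'$ is a line bundle on the graph of $x$ is the same as choosing a line bundle quotient of $(E'_x)^\vee$. The inclusion $E' \subset V$ extends to $E$ exactly when $V^\vee \to (E')^\vee$ lands in $E^\vee$, that is, when $V_x^\vee$ maps to zero in this quotient.

Hence $\quot_{d,d+1}$ is the zero scheme of a section of $V_x \otimes \CO(1)$ on the projective bundle $\BP((\CE'_x)^\vee) \to \quot_{d+1} \times C$, and $\xi$ restricts to $-\lambda - K_x$. This zero scheme has codimension $r(d+2) - r(d+1) = r$, so its class is $c_r(V_x \otimes \CO(1)) = (-1)^r c(V_x,-\xi)$. As $c((\CE'_x)^\vee,z) = (-1)^r c(\CE'_x,-z)$, formula \eqref{eqn:segre} gives
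$$
(p_+ \times p_C)_*\, g(\lambda) = \Res_z\, g(-z-K_x)\, \frac{c(V_x,-z)}{c(\CE'_x,-z)}.
$$
Now substitute $z \mapsto -z-K_x$, which changes the sign of the residue.
\end{proof}

\subsection{Universal classes}

Fix $n \geq 0$ and label the factors of $C^n$ by $s_1,\dots,s_n$. Set
$$
\Phi = \prod_{j=1}^n c(\CE_{s_j},t_j), \qquad
\phi_x(z) = \prod_{j=1}^n \left( 1 + \frac{\delta_{x s_j}}{t_j - z} \right).
$$
The class $\Phi$ lives on $\quot_d \times C^n$, and we use the same symbol for every $d$. Both $\phi_x(z)$ and its inverse are power series in the $t_j^{-1}$ whose coefficients are polynomials in $z$. By \eqref{eqn:chern}, we have $\Phi' = \Phi \cdot \phi_x(\lambda)$. Lemma \ref{lem:push} therefore gives
\begin{equation}
\label{eqn:on phi}
e_k \Phi = -\Phi \cdot \Res_z z^k\, \tu_x(z), \qquad
f_k \Phi = \Phi \cdot \Res_z z^k\, \tv_x(z),
\end{equation}
where $\tu_x = u_x/\phi_x$ and $\tv_x = v_x \phi_x$.

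\begin{lemma}
\label{lem:span}
For every smooth projective $S$, the space $\fH_{\quot_d \times S}$ is spanned by the classes
\begin{equation}
\label{eqn:universal}
\int_{C^n} c_{l_1}(\CE_{s_1}) \cdots c_{l_n}(\CE_{s_n})\, \eta, \qquad n, l_1, \dots, l_n \geq 0, \quad \eta \in \fH_{C^n \times S},
\end{equation}
that is, by the coefficients of the polynomials $\int_{C^n} \Phi\, \eta$.
\end{lemma}

\begin{proof}
Call a linear combination of the classes \eqref{eqn:universal} \emph{universal}. Allowing several Chern classes on the same copy of $C$ produces nothing new, since $c_l(\CE_s)$ is the integral of $\delta_{ss'}\, c_l(\CE_{s'})$ over a further copy $s'$.

We argue by induction on $d$, the case $d = 0$ being trivial. Every nonzero torsion sheaf has a subsheaf of length one, so $p_+$ is surjective. Its source and target have the same dimension, and are irreducible by induction. Thus $p_{+*} p_+^*$ is multiplication by a positive integer, and $p_{+*}$ is onto.

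By the projective bundle theorem and the induction hypothesis for $C \times S$, the space $\fH_{\quot_{d,d+1} \times S}$ is spanned by the coefficients of $\lambda^k \int_{C^n} \Phi\, \eta$, with $\eta \in \fH_{C^n \times C \times S}$. The map $p_{+*}$ sends this expression to $\int_{C^n \times C} (e_k \Phi)\, \eta$, whose coefficients are universal by \eqref{eqn:on phi}.
\end{proof}

\section{The Yangian relations}
\label{sec:yangian}

\begin{proof}[Proof of Theorem \ref{thm:yangian}]
Label the two factors of $C \times C$ by $x$ and $y$, so that $\delta = \delta_{xy}$. Relation \eqref{eqn:mm} holds because Chern classes commute. The coefficient of $t^{r-l}$ in \eqref{eqn:chern} reads
$$
c_l(\CE'_y) - c_l(\CE_y) = \delta \sum_{i=0}^{l-1} (-1)^{i+1} \lambda^i\, c_{l-i-1}(\CE_y).
$$
Multiply this by $\lambda^k$. As a correspondence from $\quot_d$ to $\quot_{d+1} \times C \times C$, the result is \eqref{eqn:me}. As a correspondence from $\quot_{d+1}$ to $\quot_d \times C \times C$, it is \eqref{eqn:fm}.

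By Lemma \ref{lem:span}, the remaining relations need only be checked on $\Phi$. To apply a second operator to \eqref{eqn:on phi}, we pull back to the nested Quot scheme, rewrite the result in terms of classes on the target using \eqref{eqn:uv} and $\Phi' = \Phi \cdot \phi_x(\lambda)$, and push forward by Lemma \ref{lem:push}. This gives
\begin{align}
e_k e_l \Phi &= \phantom{-}\Phi \cdot \Res_z \Res_w z^k w^l\, \tu_x(z)\, \tu_y(w) \left( 1 - \frac{\delta}{w-z} \right)^{-1}, \label{eqn:res ee} \\
f_k f_l \Phi &= \phantom{-}\Phi \cdot \Res_z \Res_w z^k w^l\, \tv_x(z)\, \tv_y(w) \left( 1 + \frac{\delta}{w-z} \right)^{-1}, \label{eqn:res ff} \\
e_k f_l \Phi &= -\Phi \cdot \Res_z \Res_w z^k w^l\, \tu_x(z)\, \tv_y(w) \left( 1 + \frac{\delta}{w-z} \right), \label{eqn:res ef} \\
f_l e_k \Phi &= -\Phi \cdot \Res_z \Res_w z^k w^l\, \tu_x(z)\, \tv_y(w) \left( 1 - \frac{\delta}{z-w} \right). \label{eqn:res fe}
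\end{align}
The products are well defined, since the coefficient of any monomial in the $t_j$ in $\tu$ or $\tv$ is a Laurent polynomial. Formula \eqref{eqn:res ef} is also valid on $\quot_0$, where $f_l = 0$: there $u = 1$, so no negative power of $z$ occurs on the right.

The formula for $e_l e_k \Phi$ is \eqref{eqn:res ee} with $z$ and $w$ exchanged in the last factor. Multiply the identity
$$
(z-w+\delta) \left( 1 - \frac{\delta}{w-z} \right)^{-1} = z-w = (z-w-\delta) \left( 1 - \frac{\delta}{z-w} \right)^{-1}
$$
by $\Phi\, z^k w^l\, \tu_x(z)\, \tu_y(w)$ and take residues. We obtain
$$
(e_{k+1} e_l - e_k e_{l+1} + \delta\, e_k e_l)\, \Phi = (e_l e_{k+1} - e_{l+1} e_k - \delta\, e_l e_k)\, \Phi,
$$
which is \eqref{eqn:ee}. In view of \eqref{eqn:res ff}, replacing $\tu$ by $\tv$ and $\delta$ by $-\delta$ proves \eqref{eqn:ff}.

Finally, subtract \eqref{eqn:res fe} from \eqref{eqn:res ef}. The last factors differ by $\delta$ times the series \eqref{eqn:delta}. Multiplying a Laurent polynomial by this series and applying $\Res_w$ sets $w = z$. Since $\delta\, \tu_x(z)\, \tv_y(z) = \delta\, h(z)$, we find
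$$
[e_k,f_l]\, \Phi = -\delta\, \Phi \cdot \Res_z z^{k+l} h(z) = -\delta\, h_{k+l-r+1}\, \Phi,
$$
which is \eqref{eqn:ef}.
\end{proof}

\section{Symmetric polynomials and the proof of Theorem \ref{thm:basis}}
\label{sec:basis}

\subsection{Complete flags}
\label{sub:flags}

We return to the notation of Subsection \ref{sub:sym intro}, and assume $d \geq 1$. The scheme
\begin{equation}
\label{eqn:tower}
\flag_d = \quot_{d-1,d} \times_{\quot_{d-1}} \flag_{d-1}
\end{equation}
is a $\BP^{r-1}$-bundle over $C \times \flag_{d-1}$. Hence $\rho$ is a tower of $d$ projective bundles, with hyperplane classes $\lambda_1,\dots,\lambda_d$, and
\begin{equation}
\label{eqn:normal form}
\ev : M \to \fH_{\flag_d} \quad \text{is an isomorphism}.
\end{equation}
The map $\pi$ is a surjection between irreducible varieties of dimension $rd$, so $\pi^*$ is injective. Iterating \eqref{eqn:chern} gives
\begin{equation}
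\label{eqn:product}
\pi^* c(\CE_s,t) = c(V_s,t) \prod_{i=1}^d \left( 1 + \frac{\delta_{x_i s}}{t-\lambda_i} \right).
\end{equation}

\subsection{Chern classes as power sums}
\label{sub:power}

From now on, \emph{degree} means total degree in $z_1,\dots,z_d$. Define $\fS_d$-invariant polynomials $\theta_l(s) \in \fH_{C^d \times C}[z_1,\dots,z_d]$ by
$$
\sum_{l \geq 0} \theta_l(s)\, t^{r-l-1} = c(V_s,t) \left[ \prod_{i=1}^d \left( 1 + \frac{\delta_{x_i s}}{t-z_i} \right) - 1 \right].
$$
Expanding the product, and comparing with \eqref{eqn:product}, we see that
\begin{align}
\theta_l(s) &= \sum_{i=1}^d \delta_{x_i s}\, z_i^l + (\text{terms of degree} < l), \label{eqn:leading} \\
\ev \theta_l(s) &= (-1)^{l+1}\, \pi^* \big( c_{l+1}(\CE_s) - c_{l+1}(V_s) \big). \label{eqn:ev theta}
\end{align}
For $n \geq 0$, $\bl = (l_1,\dots,l_n) \in \BZ_{\geq 0}^n$ and $\eta \in \fH_{C^n}$, put $|\bl| = l_1 + \dots + l_n$ and
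$$
\Theta_\bl(\eta) = \int_{C^n} \theta_{l_1}(s_1) \cdots \theta_{l_n}(s_n)\, \eta \ \in R^{\fS_d}.
$$
The following is the classical triangularity between power sums and monomial symmetric functions \cite[Chapter I]{Mac}, with coefficients in $\fH_{C^d}$.

\begin{lemma}
\label{lem:triangular}
Let $\bk \in \BZ_{\geq 0}^d$ and $\gamma \in \fH_{C^d}$. Modulo elements of $R^{\fS_d}$ of degree less than $|\bk|$, the symmetrization
\begin{equation}
\label{eqn:monomial}
\sum_{\sigma \in \fS_d} \sigma \big( \gamma\, z_1^{k_1} \cdots z_d^{k_d} \big)
\end{equation}
is a linear combination of polynomials $\Theta_\bl(\eta)$ with $\max \bl \geq \max \bk$.
\end{lemma}

\begin{proof}
By \eqref{eqn:leading}, up to an element of $R^{\fS_d}$ of degree less than $|\bl|$, the polynomial $\Theta_\bl(\eta)$ equals
$$
P_\bl(\eta) = \sum_{i_1,\dots,i_n = 1}^d \eta(x_{i_1},\dots,x_{i_n})\, z_{i_1}^{l_1} \cdots z_{i_n}^{l_n}.
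$$
Here $\eta(x_{i_1},\dots,x_{i_n})$ is the pullback of $\eta$ under the indicated map $C^d \to C^n$. Let $P^\circ_\bl(\eta)$ be the same sum taken over pairwise distinct indices. Sorting the terms according to which indices coincide gives
$$
P_\bl(\eta) = P^\circ_\bl(\eta) + \sum P^\circ_{\bl'}(\eta').
$$
The sum runs over the partitions of $\{1,\dots,n\}$ into fewer than $n$ blocks. The entries of $\bl'$ are the sums of the $l_j$ over the blocks, and $\eta'$ is the restriction of $\eta$ to the corresponding diagonal. In particular, $|\bl'| = |\bl|$ and $\max \bl' \geq \max \bl$. By induction on $n$, each $P^\circ_\bl(\eta)$ is therefore a linear combination of polynomials $P_{\bl'}(\eta')$ with $|\bl'| = |\bl|$ and $\max \bl' \geq \max \bl$. Since \eqref{eqn:monomial} equals $P^\circ_\bk(\gamma)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:image}]
The symmetrizations \eqref{eqn:monomial} span $R^{\fS_d}$ in each degree. By Lemma \ref{lem:triangular} and induction on the degree, the $\Theta_\bl(\eta)$ also span $R^{\fS_d}$. Their images under $\ev$ span $\pi^* \fH_{\quot_d}$, by \eqref{eqn:ev theta} and Lemma \ref{lem:span} (the Chern classes of $V$ can be absorbed into $\eta$). Therefore
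$$
\pi^* \fH_{\quot_d} = \ev(R^{\fS_d}).
$$

As $\CE$ and $V$ have rank $r$, formula \eqref{eqn:ev theta} also shows that $\ev \Theta_\bl(\eta) = 0$ whenever $\max \bl \geq r$. So if $\max \bk \geq r$, Lemma \ref{lem:triangular} implies that \eqref{eqn:monomial} has the same image under $\ev$ as an element of $R^{\fS_d}$ of lower degree. If $\max \bk < r$, then \eqref{eqn:monomial} lies in $M^{\fS_d}$. A second induction on the degree gives $\ev(R^{\fS_d}) = \ev(M^{\fS_d})$. We have already seen that $\pi^*$ is injective.
\end{proof}

\subsection{The dual basis}

For $0 \leq j < r$, the Laurent polynomial $z^j v_x(z)$ contains only negative powers of $z$. Since $c(\CG,t) = c(\CE_x,t)/(t-\lambda)$, Lemma \ref{lem:push} gives
$$
(p_- \times p_C)_* \big( \lambda^j\, c(\CG,t) \big) = c(\CE_x,t) \cdot \Res_z \frac{z^j v_x(z)}{t-z} = c(\CE_x,t)\, t^j\, v_x(t) = t^j.
$$
In other words, $\lambda^j c_k(\CG)$ pushes forward to $(-1)^k$ if $j+k = r-1$, and to $0$ otherwise. Write $G_\bk = c_{k_1}(\CG_1) \cdots c_{k_d}(\CG_d)$. Applying the formula to each projective bundle of the tower $\rho$ in turn, we get, for $0 \leq j_i,k_i < r$,
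\begin{equation}
\label{eqn:dual}
\rho_* \big( G_\bk\, \lambda_1^{j_1} \cdots \lambda_d^{j_d} \big) =
\begin{cases}
(-1)^{|\bk|} & \text{if } j_i + k_i = r-1 \text{ for all } i, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $T = C^d \times \{0,\dots,r-1\}^d$, with the diagonal action of $\fS_d$, so that $\fH_T = \bigoplus_\bk \fH_{C^d}$. Consider the map
$$
A : \fH_T \to \fH_{\quot_d}, \qquad
(\gamma_\bk)_\bk \mapsto \sum_\bk a_{k_1} \dots a_{k_d}(\gamma_\bk)|0\rangle = \sum_\bk \pi_* (G_\bk \cdot \rho^* \gamma_\bk).
$$
The equality holds by base change in \eqref{eqn:tower}, as $p_-$ is smooth. The adjoint of $A$ for the Poincar\'e pairings is
$$
B : \fH_{\quot_d} \to \fH_T, \qquad \alpha \mapsto \big( \rho_* (G_\bk \cdot \pi^* \alpha) \big)_\bk.
$$
Regard $\pi^* \alpha$ as an element of $M$ via \eqref{eqn:normal form}. By \eqref{eqn:dual}, the $\bk$-th entry of $B(\alpha)$ is $(-1)^{|\bk|}$ times the coefficient of $z_1^{r-1-k_1} \cdots z_d^{r-1-k_d}$ in $\pi^* \alpha$. Listing coefficients in this way is an $\fS_d$-equivariant isomorphism $M \cong \fH_T$. Thus Proposition \ref{prop:image} says that
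\begin{equation}
\label{eqn:B}
B \text{ is injective, with image } (\fH_T)^{\fS_d}.
\end{equation}
The Poincar\'e pairing on $T$ is $\fS_d$-invariant, so it makes invariants dual to coinvariants. Hence $A$ factors through an isomorphism $(\fH_T)_{\fS_d} \xrightarrow{\sim} \fH_{\quot_d}$. Every $\fS_d$-orbit in $\{0,\dots,r-1\}^d$ contains exactly one non-increasing sequence $\bk$, and this orbit contributes the summand $(\fH_{C^d})_{\Sigma_\bk}$ to $(\fH_T)_{\fS_d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:commute}]
The map $A$ for $\quot_{d+2}$ is invariant under the transposition $(1\,2)$. So if $\alpha = a_{k_1} \dots a_{k_d}(\gamma)|0\rangle$, then
$$
\int_{C^2} \big( (a_k a_l - a_l a_k)\, \alpha \big) \cdot \beta = 0 \qquad \text{for all } \beta \in \fH_{C^2}.
$$
By the K\"unneth formula and Poincar\'e duality on $C^2$, we get $(a_k a_l - a_l a_k)\, \alpha = 0$. Such classes $\alpha$ span $\fH_{\quot_d}$.
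\end{proof}

\section{Appendix: Chow groups}

Let $\fA_X$ denote the Chow ring of $X$ with rational coefficients.

\begin{theorem}
Theorems \ref{thm:basis} and \ref{thm:yangian} hold with $\fA$ in place of $\fH$.
\end{theorem}

\begin{proof}
The proofs of Theorem \ref{thm:yangian} and of \eqref{eqn:B} use neither the K\"unneth formula nor Poincar\'e duality, provided $B$ is defined by its explicit formula. They remain valid word for word if every $\fH_X$ is replaced by $\fA_{X \times S}$, for a fixed smooth projective $S$. This proves Theorem \ref{thm:yangian} for Chow groups. Taking $S = \quot_d$ and evaluating on the diagonal, we even get equalities of correspondences.

For Theorem \ref{thm:basis}, we replace Poincar\'e duality by the argument of Manin's identity principle \cite{Man}. View $A$ and $B$ as mutually transposed Chow correspondences. Let $\epsilon \in \fA_{T \times T}$ be the average of the graphs of the elements of $\fS_d$, so that $\epsilon^2 = \epsilon = \epsilon^t$. Statement \eqref{eqn:B} now says that, for every $S$, composition with $B$ is an injection $\fA_{\quot_d \times S} \to \fA_{T \times S}$ with image $\epsilon \circ \fA_{T \times S}$.

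Taking $S = \quot_d$ gives $\epsilon B = B$. Taking $S = T$ gives a correspondence $N$ from $T$ to $\quot_d$ with $BN = \epsilon$. Then $BNB = B$, so $NB = \mathrm{id}$ by injectivity. The transposes of these three identities are
$$
A \epsilon = A, \qquad N^t A = \epsilon, \qquad A N^t = \mathrm{id}.
$$
Hence $A : \fA_T \to \fA_{\quot_d}$ is surjective and has the same kernel as $\epsilon$. It therefore induces an isomorphism $(\fA_T)_{\fS_d} \cong \fA_{\quot_d}$, and we decompose the source according to orbits as before.
\end{proof}

\end{document}
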